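# Measure of the π and Λ emitter radius in the presence of unknown final state interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note treats the emitter radius measured through Bose-Einstein and Fermi-Dirac statistics when neither the emitter shape nor the final state interaction (FSI) is known. Within the Koonin-Pratt formula we prove that a weighted integral of a single correlation function converges to the density $S(0)$ of pairs emitted at zero separation. For a Gaussian emitter this density fixes the usual radius. The same weight serves for Coulomb, Yukawa, spin dependent, velocity dependent and separable forces, and for local potentials an explicit error bound is given. Next we show that the result is optimal: if velocity dependent forces are allowed, $S(0)$ is the only property of a smooth, spherical, decreasing source that can be measured inside the range of the force. If instead the shape is known, one correlation function determines both the radius and any analytic central potential. Finally the method is written out for pion pairs and for the ΛΛ spin composition. No new experimental value is derived.

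## 1 Introduction

The size of the region which emits hadrons has long been estimated from the Bose-Einstein Correlations (BEC) of identical pions. For Λ pairs the Pauli principle offers a similar handle through the fraction $\varepsilon(Q)$ of spin 1 pairs [1]. Alexander and Cohen [2] fitted the LEP values of this fraction with $0.75[1-e^{-R^2Q^2}]$ and obtained $R_{\Lambda\Lambda}=0.14^{+0.07}_{-0.03}$ fm. From the ΛΛ correlation function ALEPH found $0.11\pm0.02\pm0.01$ fm [3]. Both values assume a Gaussian emitter and neglect the strong FSI, although they lie well inside its range.

Later analyses take the FSI as an input, either as scattering parameters [4, 5] or as a full potential [6]. This includes the recent spin resolved ΛΛ studies [7]. Epelbaum et al. [8] have shown that the input is ambiguous, since forces with identical phase shifts lead to different radii. A remedy proposed since then is to fix a convention for the source [9].

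A route which needs no such input was suggested by Mrówczyński [10], who related the momentum integral of the correlation function to $S(0)$. This integral was then found to diverge for interacting particles [11]. The improved sum rule of Maj and Mrówczyński [12] converges, but it requires a second correlation function with a matching large momentum tail.

Here both the FSI input and the second function are dispensed with. The weighted integral is introduced in Section 2, and its independence of the FSI is proved in Section 3. In Section 4 we examine what else can be learned from the correlation function. Section 5 deals with the pion and Λ emitters, and Section 6 contains the conclusions.

## 2 The weighted correlation integral

Let $\mathbf r$ be the separation and $\mathbf k$ the momentum of either particle in the pair rest frame, so that $Q=2k$. The correlation function of two identical particles is taken in the Koonin-Pratt form [13],

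$$C(Q)=\int d^3r\,S(\mathbf r)\,\big\langle|\psi_{\mathbf k}(\mathbf r)|^2\big\rangle ,\qquad \psi_{\mathbf k}=\frac{\phi_{\mathbf k}+\sigma\phi_{-\mathbf k}}{\sqrt2}. \tag{1}$$

The brackets denote an average over the direction of $\mathbf k$ and over the $n$ spin states of the channel. For pions and for the ΛΛ singlet $(\sigma,n)=(+1,1)$, and for the ΛΛ triplet $(\sigma,n)=(-1,3)$. The scattering states obey $H\phi_{\mathbf k}=k^2\phi_{\mathbf k}$, where $H$ is the relative Hamiltonian multiplied by twice the reduced mass. It is self-adjoint and commutes with the inversion $\Pi:\mathbf r\to-\mathbf r$.

The source $S\ge0$ is even, normalised to unity, bounded by $S_{\max}$ and continuous at the origin. Its average over directions is written $\bar S(r)$. We define the emitter radius $R_0$ by

$$S(0)=(4\pi R_0^2)^{-3/2}. \tag{2}$$

For a Gaussian source, whose free correlation function is $1+\sigma e^{-R^2Q^2}$, one has $R_0=R$. For an ellipsoidal Gaussian, $R_0$ is the geometric mean of the three radii.

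The channel may have bound states $|b\rangle$, with eigenvalues $E_b$ and yields $A_b=(2/n)\langle b|S|b\rangle$. We count these together with $C(Q)$ as the *data*. No bound state is known for $\pi^+\pi^+$ or ΛΛ.

As in [10], the scattering and bound states are assumed to be complete. In terms of the kernel $K_t(\mathbf r,\mathbf r')$ of $e^{-tH}$ this gives

$$Z(t)\equiv\int\!\frac{d^3k}{(2\pi)^3}\,e^{-tk^2}C+\sum_bA_be^{-tE_b}=D(t)+\sigma X(t), \tag{3}$$

where the direct and exchange terms are

$$D=\frac1n\int d^3r\,S\,\mathrm{tr}\,K_t(\mathbf r,\mathbf r),\qquad X=\frac1n\int d^3r\,S\,\mathrm{tr}\,K_t(\mathbf r,-\mathbf r).$$

The quantity to be measured at a momentum scale $\kappa$ is

$$I(\kappa)=\frac1{2\pi^2}\int_0^\infty\! dQ\,Q^2\,w\!\Big(\frac{Q^2}{4\kappa^2}\Big)C(Q)+8\sum_bA_b\,w\!\Big(\frac{E_b}{\kappa^2}\Big),\qquad w(z)=\Big(1-4z+\frac43z^2\Big)e^{-z}. \tag{4}$$

Equivalently, $I=8\,\mathcal DZ$ at $t=1/\kappa^2$, where

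$$\mathcal D=1+4t\partial_t+\tfrac43t^2\partial_t^2,\qquad \mathcal D\,t^\nu=\tfrac13(2\nu+1)(2\nu+3)\,t^\nu. \tag{5}$$

Thus $\mathcal D$ keeps a constant and removes $t^{-3/2}$ and $t^{-1/2}$. In $C(Q)$ these two powers correspond to a constant and to a $1/Q^2$ tail.

This choice is guided by a fact familiar in spectral geometry [14]. In three dimensions the diagonal of a smooth heat kernel contains only half-integer powers of $t$, whereas an isolated fixed point of a symmetry contributes integer powers. Here the symmetry is the exchange of the two particles.

## 3 FSI effects on the radius measurement

Three types of FSI are considered.

**(A) Local potentials.** Here $H=-\nabla^2+U(\mathbf r)$, with $U$ an even Hermitian $n\times n$ matrix. Its norm $u(\mathbf r)$ is the sum of a square integrable function and a bounded one. We also require that

$$\Phi(\mathbf y)=\frac1n\int d^3x\,S(\mathbf x+\mathbf y)\,\mathrm{tr}\,U(\mathbf x)$$

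have a bounded Laplacian, $|\nabla^2\Phi|\le L$. This holds for every such $U$ if $\nabla^2S$ is integrable and square integrable, as it is for Gaussian, exponential and Lévy sources. For Coulomb and Yukawa potentials it holds for every $S$.

**(B) Velocity dependent forces.** Here $H=-\partial_ig^{ij}(\mathbf r)\partial_j$ plus terms of first and zeroth order, which may be spin matrices. All coefficients are smooth, $g^{ij}$ is real, symmetric and positive definite, and $H=-\nabla^2$ outside some sphere. Effective masses and spin-orbit forces are included.

**(C) Non-local forces.** A self-adjoint, parity conserving operator $W$ of finite trace norm $\|W\|_1$ is added to (A) or (B). Examples are separable potentials with square integrable form factors, and the finite rank changes of $H$ studied in [8].

**Theorem 1.** *For every FSI of type (A), (B) or (C),*

$$\lim_{\kappa\to\infty}I(\kappa)=\sigma S(0)=\sigma\,(4\pi R_0^2)^{-3/2}. \tag{6}$$

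*For type (A), put $G(r)=e^{-\kappa r/2}/(4\pi r)$ and*

$$\gamma=\sup_{\mathbf x}\int d^3y\,G(|\mathbf x-\mathbf y|)\,u(\mathbf y),\qquad N^2=\sup_{\mathbf y}\int d^3x\,S(\mathbf x+\mathbf y)\,u(\mathbf x)^2 .$$

*Whenever $\gamma<1$,*

$$|I(\kappa)-\sigma S_\kappa|\le\frac{L}{8\kappa}+12\,\gamma S_{\max}+\frac{11\,N^2}{\kappa(1-\gamma)}. \tag{7}$$

*Here $S_\kappa$ is an average of the source near the origin which does not involve the FSI,*

$$S_\kappa=\int_0^\infty ds\;s\,p(s)\,\bar S\Big(\frac s{2\kappa}\Big),\qquad p(s)=\frac{s^3(s^2-8)}{24\sqrt\pi}\,e^{-s^2/4}. \tag{8}$$

The force need not be weak, since $\gamma<1$ holds for any given potential of type (A) once $\kappa$ is large enough.

### 3.1 Local potentials

The free kernel between two points a distance $\ell$ apart is $q_t(\ell)/(4\pi\ell)$, where

$$q_t(\ell)=\frac{\ell\,e^{-\ell^2/4t}}{2\sqrt\pi\,t^{3/2}} .$$

The Laplace transform of $q_t(\ell)$ in $t$ is $e^{-\ell\sqrt z}$, so a convolution in $t$ simply adds the lengths. The time integrals of the Dyson series can therefore be carried out, giving

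$$K_t(\mathbf r,\mathbf r')=\sum_{m\ge0}(-1)^m\int d^3x_1\cdots d^3x_m\,\frac{U(\mathbf x_1)\cdots U(\mathbf x_m)\;q_t(\ell)}{\prod_{j=0}^m4\pi|\mathbf x_{j+1}-\mathbf x_j|}. \tag{9}$$

Here $\mathbf x_0=\mathbf r$, $\mathbf x_{m+1}=\mathbf r'$, and $\ell$ is the length of the broken line through the points $\mathbf x_j$.

For any $\eta>0$, the function $q_t$ and its $t$ derivatives are bounded by a multiple of $e^{-\eta\ell}$, locally uniformly in $t$. The estimates below thus also show that the series for $D$ and $X$ converge absolutely and may be differentiated term by term.

Differentiation gives $\mathcal Dq_t(\ell)=\kappa^2p(\kappa\ell)$. The function $p$ satisfies

$$\int_0^\infty\! p\,ds=0,\qquad\int_0^\infty\! s\,p\,ds=1,\qquad\int_0^\infty\! s^2|p|\,ds=\frac{4608e^{-2}-256}{24\sqrt\pi}<9,\qquad|p(s)|\le2e^{-s/2}. \tag{10}$$

The last bound holds because the maximum of $|p|e^{s/2}$, near $s=4.2$, is about 1.67. It lets us bound a term of $\mathcal DK_t$ by $2\kappa^2$ times a chain of factors $G$ and $u$. We now collect the contributions to $I=8\,\mathcal D(D+\sigma X)$.

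**a) Order zero.** The direct term is $(4\pi t)^{-3/2}$, which $\mathcal D$ removes. In the exchange term $\ell=2r$, and we get

$$8\sigma\kappa^2\int d^3r\,S(\mathbf r)\,\frac{p(2\kappa r)}{8\pi r}=\sigma S_\kappa .$$

**b) First order, direct.** With $\mathbf y=\mathbf r-\mathbf x_1$ and $\ell=2y$, the contribution is

$$-8\kappa^2\int d^3y\,\Phi(\mathbf y)\frac{p(2\kappa y)}{16\pi^2y^2}=-\frac\kappa\pi\int_0^\infty ds\,p(s)\Big[\bar\Phi\Big(\frac s{2\kappa}\Big)-\Phi(0)\Big].$$

The constant $\Phi(0)$ could be inserted because $\int p\,ds=0$. Gauss' theorem gives $|\bar\Phi(y)-\Phi(0)|\le Ly^2/6$. By Eq. (10) the modulus is then at most $9L/(24\pi\kappa)<L/(8\kappa)$.

**c) First order, exchange.** We replace $S$ by $S_{\max}$ and integrate over $\mathbf r$, using

$$(G*G)(2\mathbf x)=\frac{e^{-\kappa x}}{4\pi\kappa}\le\frac{2}{e\kappa^2}\,G(x).$$

The modulus is at most $16\kappa^2S_{\max}\cdot2\gamma/(e\kappa^2)<12\gamma S_{\max}$.

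**d) Higher orders.** Let $G$ also denote the convolution operator, which is positive and has norm $4/\kappa^2$. The operator $M=\sqrt u\,G\sqrt u$ is positive, and the Schur test with the function $\sqrt u$ gives $\|M\|\le\gamma$. Put $G_{\mathbf r}(\mathbf x)=G(|\mathbf x-\mathbf r|)$ and $v_{\mathbf r}=\sqrt u\,G_{\mathbf r}$.

For $m\ge2$ the direct and exchange chains equal $\langle v_{\mathbf r},M^{m-1}v_{\pm\mathbf r}\rangle$. Since $u$ is even, the Schwarz inequality bounds both of them by

$$\gamma^{m-2}\langle v_{\mathbf r},Mv_{\mathbf r}\rangle=\gamma^{m-2}\langle uG_{\mathbf r},G\,uG_{\mathbf r}\rangle\le\frac{4\gamma^{m-2}}{\kappa^2}\,\|uG_{\mathbf r}\|^2 .$$

Furthermore

$$\int d^3r\,S(\mathbf r)\,\|uG_{\mathbf r}\|^2\le N^2\int d^3y\,G(y)^2=\frac{N^2}{4\pi\kappa}.$$

Multiplying by $16\kappa^2$ and summing over $m$ and over both signs gives $32N^2/[\pi\kappa(1-\gamma)]$. As $32/\pi<11$, the sum of a) to d) is Eq. (7).

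To take the limit, write $u=u_1+u_2$ with $u_1$ square integrable and $u_2$ bounded. Then $N$ is finite and

$$\gamma\le\frac{\|u_1\|_2}{\sqrt{4\pi\kappa}}+\frac{4\sup|u_2|}{\kappa^2}\to0 .$$

Also $S_\kappa\to S(0)$, by Eq. (10) and dominated convergence. This proves Theorem 1 for type (A).

### 3.2 Velocity dependent and non-local forces

For type (B) we use the standard heat kernel expansion ([15], Theorem 2.30). It applies on a closed three-dimensional manifold to any second order operator with smooth coefficients and a scalar positive leading symbol. It states that

$$K_t(\mathbf r,\mathbf r')=(4\pi t)^{-3/2}e^{-d^2/4t}\sum_{j=0}^2t^j\,\Theta_j(\mathbf r,\mathbf r')+O(t^{1/2}). \tag{11}$$

The remainder is uniform and keeps its order under $t\partial_t$. Here $d$ is the distance in the metric $g_{ij}$ inverse to $g^{ij}$, and the $\Theta_j$ are smooth and supported near the diagonal. With respect to the measure $d^3r$, the matrix $\Theta_0(\mathbf r,\mathbf r)$ is $(\det g_{ij})^{1/2}$ times the unit matrix.

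Eq. (11) holds uniformly in our case as well, by the usual localisation argument [16]. One writes

$$e^{-tH}=(4\pi t)^{-1/2}\int_{-\infty}^\infty ds\,e^{-s^2/4t}\cos(s\sqrt H)$$

and splits the integral smoothly at a small fixed $|s|$. The outer part, even when multiplied by powers of $H$, is smaller than any power of $t$. By elliptic regularity so is its kernel. By the finite speed of wave propagation, the inner part involves only nearby coefficients. It therefore agrees with the corresponding part on a large torus containing the interaction region or, far from that region, with the free one.

Setting $\mathbf r'=\mathbf r$ in Eq. (11) gives $D=\alpha_0t^{-3/2}+\alpha_1t^{-1/2}+O(t^{1/2})$ with constants $\alpha_0,\alpha_1$. Hence $\mathcal DD\to0$.

In the exchange term, $d(\mathbf r,-\mathbf r)$ is bounded below by a multiple of $r$, and $d^2=4g_{ij}(0)r^ir^j+O(r^3)$. We apply $\mathcal D$ and substitute $\mathbf r=\sqrt t\,\mathbf y$. By dominated convergence, $S$, $\Theta_0$ and $g_{ij}$ may be replaced by their values at the origin, and the terms with $j\ge1$ vanish in the limit. What remains is $\mathcal D$ applied to

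$$S(0)\,\frac{(\det g_{ij}(0))^{1/2}}{(4\pi t)^{3/2}}\int d^3r\,e^{-g_{ij}(0)r^ir^j/t}=\frac{S(0)}8 .$$

The effective mass has cancelled, and Eq. (6) follows.

For type (C), let $-E\le0$ be a lower bound of both $H$ and $H+W$. For complex $t$ with $\mathrm{Re}\,t>0$, Duhamel's formula gives

$$\|e^{-t(H+W)}-e^{-tH}\|_1\le|t|\,\|W\|_1\,e^{E\,\mathrm{Re}\,t}.$$

The change in $Z$ is analytic in $t$ and at most $2S_{\max}$ times this bound. Cauchy's estimate on a circle of radius $t/2$ about $t$ then shows that $\mathcal DZ$ changes by $O(t)$. This completes the proof of Theorem 1. ∎

### 3.3 Comparison with former sum rules

The estimates of Section 3.1, with $q_t$ in place of $\mathcal Dq_t$, give for type (A)

$$Z(t)=(4\pi t)^{-3/2}\big[1-t\,\Phi(0)\big]+\sigma S(0)/8+o(1). \tag{12}$$

The original sum rule [10] therefore diverges whenever the source average $\Phi(0)$ of the potential is not zero. The difference of two correlation functions, as used in [12], can converge only if their values of $\Phi(0)$ coincide. There is no reason for this to happen for a singlet and a triplet. For the $\pi^+\pi^+$ system the second function of [12] describes unsymmetrised pions and has to be calculated from the force.

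Subtractions of the tail have been used before with a known potential, for a point source with Coulomb forces [12] and in the local sum rules of scattering theory [17]. In Eq. (4) the tail is removed without being known. The inputs of the various methods are compiled in Table 1.

| Method | Emitter shape | FSI input |
|---|---|---|
| LEP ΛΛ fits [2, 3] | Gaussian | FSI neglected |
| Effective range formulae [4, 5] | Gaussian or Lévy, large compared with the force range | Scattering parameters |
| Source imaging [6] | Free | Full potential |
| Improved sum rule [12] | Free | Second function with a matching tail |
| **Eq. (6)** | **Free** | **None, within types (A) to (C)** |

*Table 1: Inputs needed to obtain an emitter radius.*

Some limit on the singularity of the force is unavoidable. A zero range force in an even channel, with s-wave phase shift $\pi/2$, adds

$$\frac{8\pi}{k^2}\int_0^\infty dr\,\bar S(r)\cos2kr$$

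to $C$. For a Gaussian source, Fourier inversion shows that this term adds $8S(0)$ to the limit of $I$. The limit is then $9S(0)$ instead of $S(0)$.

## 4 Information beyond the radius

### 4.1 Emitter of unknown shape

It is natural to ask whether other parameters of the source, such as its mean square radius, are also independent of the FSI. Inside the range of the force they are not. To show this we use point transformations, which are a known way of producing phase equivalent forces [18].

**Theorem 2.** *Let $S=F(r^2)$ and $\tilde S=\tilde F(r^2)$ be normalised sources which agree for $r\ge a$. Let $F$ and $\tilde F$ be smooth on $[0,\infty)$ with negative derivatives, and let $H$ be of type (B). An $\tilde H$ of type (B) for which $(\tilde S,\tilde H)$ and $(S,H)$ give the same data exists if and only if $\tilde S(0)=S(0)$. It can then be chosen to equal $H$ for $r>a$ and to have the same scattering matrix.*

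*Proof.* The condition is necessary by Theorem 1. Suppose that it holds. Then $F^{-1}\circ\tilde F$ is a smooth map of $[0,\infty)$ onto itself with positive derivative, which fixes 0 and is the identity beyond $a^2$. It can be written as $r^2h(r^2)$ with $h$ smooth and positive.

The map $f(\mathbf r)=\mathbf r\sqrt{h(r^2)}$ is therefore a smooth invertible change of coordinates, with $S(f(\mathbf r))=\tilde S(\mathbf r)$. Define

$$(T\psi)(\mathbf r)=|\det\partial f|^{1/2}\,\psi(f(\mathbf r)),\qquad\tilde H=THT^\dagger .$$

The operator $T$ is unitary, commutes with $\Pi$, and satisfies $TST^\dagger=\tilde S$. The operator $\tilde H$ is of type (B) and equals $H$ for $r>a$.

The scattering states of $\tilde H$ are $T\phi_{\mathbf k}$. They coincide with $\phi_{\mathbf k}$ for $r>a$, so the scattering matrix is unchanged. Finally $\langle T\psi|\tilde S|T\psi\rangle=\langle\psi|S|\psi\rangle$ for every scattering or bound state, so the data are unchanged. ∎

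Theorems 1 and 2 settle the ambiguity raised in [8] for these sources and forces. The radius $R_0$ survives it, and no other feature of the profile at $r<a$ does.

The radius $R_0$ still limits the mean square size from below. If the particles are emitted independently with a density $\rho(\mathbf x)$, centred at the origin, then $S(0)=\int\rho^2d^3x$. For any $c>0$ the Schwarz inequality gives

$$c^2-\langle x^2\rangle\le\int_{x<c}\rho\,(c^2-x^2)\,d^3x\le\Big(\frac{32\pi}{105}\,c^7S(0)\Big)^{1/2}.$$

Choosing $c^3=15/(14\pi S(0))$ yields $\langle x^2\rangle\ge3c^2/7$, and hence

$$\sqrt{\langle x^2\rangle/3}\ \ge\ 0.936\,R_0 . \tag{13}$$

The bound $3c^2/7$ is attained by the parabolic profile $\rho\propto c^2-x^2$ for $x<c$, which is the classical extremal density of this problem.

### 4.2 Emitter of known shape

If the shape is fixed, as it is in a Gaussian fit, the data also determine the force.

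**Theorem 3.** *Let $S=R^{-3}\chi(\mathbf r/R)$, where $R$ is unknown and $\chi$ is a known smooth shape with bounded derivatives and $\chi(0)>0$. Let $H=-\nabla^2+U$, where $U$ is an unknown real analytic central potential which is bounded, as is each of its derivatives. Then the data of one channel determine both $R$ and $U$.*

*Proof.* Theorem 1 gives $S(0)$, and hence $R$ and the whole of $S$. Let $\boldsymbol\beta_v$, $0\le v\le1$, be a Brownian bridge with variance $2v(1-v)$ per component. Let $\boldsymbol\zeta$ be an independent centred Gaussian vector with variance $1/2$ per component. The Feynman-Kac formula, with $\mathbf r=\sqrt t\,\boldsymbol\zeta$ in the exchange term, gives

$$D=(4\pi t)^{-3/2}\int d^3r\,S(\mathbf r)\;\mathbb E\,\exp\Big[-t\!\int_0^1\!U(\mathbf r+\sqrt t\,\boldsymbol\beta_v)\,dv\Big],$$

$$X=\frac18\,\mathbb E\Big\{S(\sqrt t\,\boldsymbol\zeta)\exp\Big[-t\!\int_0^1\!U(\sqrt t\,\boldsymbol\xi_v)\,dv\Big]\Big\},\qquad\boldsymbol\xi_v=(1-2v)\boldsymbol\zeta+\boldsymbol\beta_v .$$

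Both $t^{3/2}D$ and $X$ are smooth functions of $\sqrt t$. They are even, because the signs of $\boldsymbol\zeta$ and $\boldsymbol\beta$ may be reversed. In the asymptotic series of $Z$, the half-integer powers of $t$ thus belong to $D$ and the integer powers to $X$. The data therefore determine every coefficient of $X$.

Write $U=\sum_jc_jr^{2j}$ near the origin. Each $\boldsymbol\xi_v$ has variance $1/2$ per component, so $\mathbb E|\boldsymbol\xi_v|^{2j}=(2j+1)!!/2^j$. The coefficient of $t^{j+1}$ in $X$ is then

$$-\frac{S(0)}8\,\frac{(2j+1)!!}{2^j}\,c_j$$

plus a polynomial in $c_0,\dots,c_{j-1}$ and the Taylor coefficients of $S$. By induction all the $c_j$ are determined, and by analyticity so is $U$. ∎

A similar recovery of Taylor coefficients is used in inverse spectral theory [19]. The theorem covers any finite sum of Gaussian potentials. It establishes uniqueness only, and says nothing about stability against experimental errors.

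## 5 The ππ and ΛΛ emitter dimensions

For a Gaussian emitter Eq. (8) can be evaluated in closed form,

$$S_\kappa=\frac{1}{(4\pi R^2)^{3/2}}\,\frac{1-4\tau}{(1+\tau)^{7/2}},\qquad\tau=\frac1{(2\kappa R)^2}. \tag{14}$$

At a finite $\kappa$ one therefore compares $I(\kappa)$ with Eq. (14), and Eq. (7) bounds the FSI error.

As an example, take the Coulomb force between like-sign pions, $U=2/(a_Br)$ with $a_B=387.5$ fm. For a Gaussian source,

$$\gamma=\frac4{a_B\kappa},\qquad L=\frac{8\pi S(0)}{a_B},\qquad N^2=\frac2{(a_BR)^2}.$$

For $R\le1$ fm and $\gamma<0.01$, Eq. (7) gives $|I-S_\kappa|<54\,S(0)/(a_B\kappa)$. At $\kappa=1$ GeV this is below 3% of $S(0)$, with no Coulomb correction applied to the data. If only a fraction $\lambda$ of the pairs is correlated, the others add a constant to $C$, and the limit of $I$ is $\lambda S(0)$.

For Λ pairs emitted with a statistical spin mixture, the measured correlation function is $C=\frac14C_s+\frac34C_t$. The spin composition method of [1] separates the singlet and triplet parts,

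$$C_s=4(1-\varepsilon)\,C,\qquad C_t=\tfrac43\,\varepsilon\,C .$$

Theorem 1 applies to each of them, and the two forces may be unrelated. In the absence of bound states, half the difference of the two limits gives

$$\boxed{\;(4\pi R_0^2)^{-3/2}=\lim_{\kappa\to\infty}\frac1{3\pi^2}\int_0^\infty dQ\,Q^2\,w\!\Big(\frac{Q^2}{4\kappa^2}\Big)\,[3-4\varepsilon(Q)]\,C(Q)\;} \tag{15}$$

The sum of the two limits must vanish, which provides a test of the assumptions.

As a check, consider a Gaussian emitter without FSI and put $e_Q=e^{-R^2Q^2}$. Then $C=1-e_Q/2$ and $\varepsilon=3(1-e_Q)/(4-2e_Q)$, which is the known free result [20]. It follows that $[3-4\varepsilon]C=\frac32e_Q$, and Eq. (15) returns $R_0=R$.

Eq. (15) takes the place of the fit function of [2]. It assumes neither a Gaussian shape nor free propagation, but it does need $C(Q)$ in addition to $\varepsilon(Q)$.

## 6 Conclusion

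Within the Koonin-Pratt description we have shown that:

a) one correlation function of identical particles determines the radius $R_0$, without knowledge of the emitter shape or of the force;

b) for local potentials, the FSI error at a finite momentum scale obeys the explicit bound (7);

c) for smooth, spherical, decreasing sources, no other feature inside the force range is independent of the FSI once velocity dependent forces are allowed;

d) for a known shape, the same data also determine an analytic central potential.

These results improve the method, and they do not replace the value 0.14 fm by a new measurement. The LEP spin composition data have been judged too limited even for the Gaussian fit [21]. An application also needs Eq. (1) to hold up to momenta well above $1/R_0$ and above the scale of the potential. This has not been established for so small an emitter, where corrections to Eq. (1) may matter [22].

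Inelastic channels such as $\Lambda\Lambda\to N\Xi$ have not been included. Nor does the argument extend as it stands to the genuine three-pion BEC, because in six relative dimensions the direct term also contains integer powers of $t$. Both questions merit further study.

## References

[1] G. Alexander and H.J. Lipkin, Phys. Lett. B352 (1995) 162.

[2] G. Alexander and I. Cohen, hep-ph/9811338.

[3] ALEPH Collaboration, R. Barate et al., Phys. Lett. B475 (2000) 395.

[4] R. Lednický and V.L. Lyuboshitz, Sov. J. Nucl. Phys. 35 (1982) 770.

[5] M. Nagy, F. Fejes, D. Kincses and M. Csanád, arXiv:2612.35081.

[6] D.A. Brown and P. Danielewicz, Phys. Lett. B398 (1997) 252.

[7] K. Zhang, X. Wang and X. Luo, arXiv:2607.00413; B. Fan, L. Liu and S. Shi, arXiv:2608.22707.

[8] E. Epelbaum, S. Heihoff, U.-G. Meißner and A. Tscherwon, Phys. Rev. Lett. 136 (2026) 212301, arXiv:2504.08631.

[9] H.-N. Liu, D.-L. Ge, Z.-W. Liu, J.-X. Lu and L.-S. Geng, arXiv:2609.19161.

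[10] St. Mrówczyński, Phys. Lett. B345 (1995) 393.

[11] R. Maj and St. Mrówczyński, Phys. Rev. C71 (2005) 044905.

[12] R. Maj and St. Mrówczyński, arXiv:1908.03178.

[13] S.E. Koonin, Phys. Lett. B70 (1977) 43; S. Pratt, T. Csörgő and J. Zimányi, Phys. Rev. C42 (1990) 2646.

[14] M.F. Atiyah and R. Bott, Ann. Math. 86 (1967) 374; H. Donnelly, Math. Ann. 224 (1976) 161.

[15] N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators*, Springer (1992).

[16] J. Cheeger, M. Gromov and M. Taylor, J. Diff. Geom. 17 (1982) 15.

[17] N. Graham and K.D. Olum, hep-th/0211244, Appendix B; N. Graham, R.L. Jaffe, M. Quandt and H. Weigel, quant-ph/0104136.

[18] G.A. Baker, Phys. Rev. 128 (1962) 1485.

[19] V. Guillemin and A. Uribe, Math. Res. Lett. 14 (2007) 623.

[20] R. Lednický and V.L. Lyuboshitz, Phys. Lett. B508 (2001) 146.

[21] R.M. Durán Delgado, G. Gustafson and L. Lönnblad, hep-ph/0702241.

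[22] I.G. Smith and K. Blum, Phys. Rev. C114 (2026) 014908, arXiv:2602.02810.
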